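\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\h}{\mathfrak H}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The limit of finite multiple harmonic $q$-series]{A short proof of the limit formula for finite multiple harmonic $q$-series at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Takeyama and Tasaka proved that finite multiple harmonic $q$-series at $q=e^{2\pi i/n}$ converge as $n\to\infty$, and that the real parts of the limits are the symmetric multiple zeta values modulo $\zeta(2)$. We derive this theorem, together with the explicit formula for the limit, from one elementary inequality for an ordered product. All indices are treated at once, and no divergent $q$-sum has to be expanded asymptotically. Short proofs of the two companion theorems, on finite multiple zeta values and on duality, are included.
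\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short and self-contained proof of the theorem of Bachmann, Takeyama and Tasaka \cite{BTT} that obtains symmetric multiple zeta values as limits of $q$-series at roots of unity.

An \emph{index} is a tuple $\kk=(k_1,\dots,k_r)$ of positive integers. It has \emph{weight} $\wt(\kk)=k_1+\dots+k_r$ and \emph{depth} $r$, and it is \emph{admissible} if $r=0$ or $k_1\ge2$. The multiple zeta values are the numbers
\[
\zeta(\kk)=\sum_{m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\qquad(\kk\text{ admissible}),
\]
with $\zeta(\emptyset)=1$. Their $\Q$-linear span $\mathcal Z$ is a subring of $\R$.

Kaneko and Zagier attached to each index a finite multiple zeta value $\zeta_{\mathcal A}(\kk)$ and a symmetric multiple zeta value $\zeta_{\mathcal S}(\kk)$. They conjectured that the two families obey the same relations, the second being taken modulo $\zeta(2)\mathcal Z$ (see \cite{Kaneko}). In \cite{BTT} both families, and their star versions, are recovered from the finite multiple harmonic $q$-series $z_n(\kk;q)$ and $z_n^\star(\kk;q)$ of Definition \ref{def:z}.

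\begin{theorem}[{\cite[Theorem 1.1]{BTT}}]\label{thm:A}
Choose a primitive $p$-th root of unity $\zeta_p$ for each prime $p$. Then every index $\kk$ satisfies
\[
\bigl(z_p(\kk;\zeta_p)\bmod(1-\zeta_p)\bigr)_p=\zeta_{\mathcal A}(\kk),\qquad
\bigl(z^\star_p(\kk;\zeta_p)\bmod(1-\zeta_p)\bigr)_p=\zeta^\star_{\mathcal A}(\kk).
\]
\end{theorem}

This follows directly from the definitions. The main theorem is its analytic counterpart.

\begin{theorem}[{\cite[Theorem 1.2]{BTT}}]\label{thm:S}
Let $\kk$ be an index. As $n\to\infty$, the sequences $z_n(\kk;e^{2\pi i/n})$ and $z^\star_n(\kk;e^{2\pi i/n})$ converge to complex numbers $\xi(\kk)$ and $\xi^\star(\kk)$, and
\[
\re\xi(\kk)\equiv\zeta_{\mathcal S}(\kk),\qquad
\re\xi^\star(\kk)\equiv\zeta^\star_{\mathcal S}(\kk)\pmod{\zeta(2)\mathcal Z}.
\]
\end{theorem}

By these two theorems, a $\Q$-linear relation among the $q$-series passes to both sides of the Kaneko--Zagier conjecture. The basic example involves the reversed Hoffman dual $\overline{\kk^\vee}$, which is recalled in Section \ref{sec:duality}.

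\begin{theorem}[{\cite[Theorem 1.3]{BTT}}]\label{thm:D}
If $\kk$ is a non-empty index and $\zeta_n$ is a primitive $n$-th root of unity, then
\[
z_n^\star(\kk;\zeta_n)=(-1)^{\wt(\kk)+1}z_n^\star(\overline{\kk^\vee};\zeta_n).
\]
\end{theorem}

The proof of Theorem \ref{thm:S} in \cite{BTT} cuts the range of summation at $n/2$. The resulting half sums diverge in general, and they are handled in four steps \cite[Lemmas 2.6--2.8, Proposition 2.9]{BTT}:
\begin{enumerate}
\item an error estimate for admissible indices;
\item the asymptotic expansion of a cotangent sum, down to its constant term;
\item an induction on the number of leading ones, using a deformed stuffle product;
\item a polynomial identity showing that the logarithms of the two halves cancel.
\end{enumerate}
Tasaka's extension to colored values \cite{Tasaka} follows the same route, for a model with a simpler product rule, and quotes the first two steps. Hirose \cite{Hirose} identifies $\xi(\kk)$ with an iterated integral, taking the formula of \cite{BTT} for the limit as an input. See also \cite{TT} for a generalization and \cite{Bachmann} for a recent survey.

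We keep the cut at $n/2$ and the lower bound for the sine from \cite{BTT}, and replace the four steps by one inequality (Lemma \ref{lem:key}). The generating series of each half is an ordered product. Once it is divided by the exponential of its term of weight one, adding the $m$-th factor changes it by at most $m^{-3/2}$, whatever $n$ is. The limit can therefore be taken factor by factor. The two exponentials that were removed meet in the middle of the product, where their exponents add up to
\[
z_n(1;q)=\frac{(n-1)(1-q)}2\longrightarrow-\pi i.
\]
Neither exponent needs to be evaluated separately.

Several ingredients have been used before. The exponential is the convergence factor of the Weierstrass product for $1/\Gamma$. For $q=1$, the noncommutative generating series of multiple harmonic sums and its exponential divergence were studied by Costermans and Hoang Ngoc Minh \cite{CM}, \cite[\S2.2]{Minh}. The description of regularized values in Lemma \ref{lem:reg} is also known (see \cite{IKZ}); we reprove it from the same inequality. A product of the shape \eqref{eq:main} appears, as a generating series of regularized values, in \cite[\S4.1]{Hirose}. What we add is the uniform estimate and its use at roots of unity. For Theorems \ref{thm:A} and \ref{thm:D} we claim no new method: the first is proved as in \cite{BTT}, and the second by the connected sums of Seki and Yamamoto \cite{SY1,SY2}.

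Section \ref{sec:def} fixes the notation. Theorems \ref{thm:A}, \ref{thm:S} and \ref{thm:D} are then proved in Sections \ref{sec:finite}, \ref{sec:symmetric} and \ref{sec:duality}, which are independent of one another.

\section{The $q$-series at a root of unity and their limits}

\subsection{Definitions}\label{sec:def}

Write $[m]=1+q+\dots+q^{m-1}$ and
\[
f_k(m)=\frac{q^{(k-1)m}}{[m]^k}\qquad(k\ge1).
\]

\begin{definition}\label{def:z}
Suppose that $q\in\C$ and $q^m\ne1$ for $0<m<n$. The \emph{finite multiple harmonic $q$-series} of index $\kk=(k_1,\dots,k_r)$ and its star version are
\[
z_n(\kk;q)=\sum_{n>m_1>\dots>m_r>0}\ \prod_{j=1}^rf_{k_j}(m_j),\qquad
z^\star_n(\kk;q)=\sum_{n>m_1\ge\dots\ge m_r>0}\ \prod_{j=1}^rf_{k_j}(m_j).
\]
Both are $1$ for the empty index.
\end{definition}

\subsection{Finite multiple zeta values}\label{sec:finite}

Let $\mathcal A=(\prod_p\F_p)/(\bigoplus_p\F_p)$. The element $\zeta_{\mathcal A}(\kk)\in\mathcal A$ has $p$-th component
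\[
\sum_{p>m_1>\dots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}\in\F_p.
\]
For $\zeta^\star_{\mathcal A}(\kk)$ one allows equalities between the $m_j$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $q=\zeta_p$ and $0<m<p$. If $l>0$ and $lm\equiv1\pmod p$, then $1/[m]=1+q^m+\dots+q^{(l-1)m}$, so $f_k(m)\in\Z[q]$. The homomorphism $\Z[q]\to\F_p$ with $q\mapsto1$ has kernel $(1-q)$ and sends $f_k(m)$ to $m^{-k}$.
\end{proof}

\subsection{Symmetric multiple zeta values}\label{sec:symmetric}

\subsubsection{Regularized and symmetric values}

Let $\h^1=\Q\langle e_1,e_2,\dots\rangle$, with basis $e_\kk=e_{k_1}\cdots e_{k_r}$. The stuffle product $*$ is the bilinear product on $\h^1$ with unit $1$ such that
\[
e_kv*e_lw=e_k(v*e_lw)+e_l(e_kv*w)+e_{k+l}(v*w).
\]
This recursion records the three ways in which the largest variables of two nested sums can compare. Hence the truncated sums
\[
\zeta_{\le M}(e_\kk)=\sum_{M\ge m_1>\dots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}
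\]
define an algebra homomorphism $\zeta_{\le M}\colon(\h^1,*)\to\Q$.

The only result we quote is the one on which the definition of $\zeta_{\mathcal S}$ rests (\cite{Hoffman}, \cite[Proposition 1]{IKZ}): the algebra $(\h^1,*)$ is the polynomial ring in $e_1$ over the subalgebra spanned by the $e_\kk$ with $\kk$ admissible. Consequently there is exactly one $\Q$-algebra homomorphism $R\colon(\h^1,*)\to\R[T]$ with $R(e_1)=T$ and $R(e_\kk)=\zeta(\kk)$ for admissible $\kk$, and its values $R_\kk(T)=R(e_\kk)$ lie in $\mathcal Z[T]$.

\begin{definition}\label{def:S}
The \emph{symmetric multiple zeta value} of index $\kk=(k_1,\dots,k_r)$ and its star version are
\begin{align*}
\zeta_{\mathcal S}(\kk)&=\sum_{j=0}^r(-1)^{k_1+\dots+k_j}R_{k_j,\dots,k_1}(T)\,R_{k_{j+1},\dots,k_r}(T),\\
\zeta^\star_{\mathcal S}(\kk)&=\sum_{\kk'\preceq\kk}\zeta_{\mathcal S}(\kk').
\end{align*}
Here $\kk'\preceq\kk$ means that $\kk'$ arises from $\kk$ by changing some of the commas, possibly none, into plus signs.
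\end{definition}

That these values do not depend on $T$ will be visible in \eqref{eq:twosided}.

\subsubsection{An estimate for ordered products}

Take noncommuting variables $x_1,x_2,\dots$ and put $x_\kk=x_{k_1}\cdots x_{k_r}$. The series with complex coefficients for which the norm
\[
\Bigl\|\sum_\kk c_\kk x_\kk\Bigr\|=\sum_\kk|c_\kk|\,10^{-\wt(\kk)}
\]
is finite form a Banach algebra under concatenation; in particular $\|XY\|\le\|X\|\,\|Y\|$. We write $E(s)=\exp(sx_1)$, so that $E(s)E(s')=E(s+s')$, and $H_m=1+\frac12+\dots+\frac1m\le1+\log m$.

For a family $a=(a_k(m))$ of complex numbers, set
\begin{gather*}
F_m(a)=1+\sum_{k\ge1}a_k(m)x_k,\qquad P_m(a)=F_m(a)\cdots F_2(a)F_1(a),\\
s_m(a)=a_1(1)+\dots+a_1(m),\qquad U_m(a)=E(-s_m(a))\,P_m(a),
\end{gather*}
with $P_0=U_0=1$. The coefficient of $x_\kk$ in $P_m(a)$ is the nested sum
\[
\sum_{m\ge m_1>\dots>m_r>0}a_{k_1}(m_1)\cdots a_{k_r}(m_r).
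\]

\begin{lemma}\label{lem:key}
If $|a_k(m)|\le(2/m)^k$ for all $k\ge1$ and $1\le m\le N$, then
\[
\|U_N(a)-U_M(a)\|\le\frac2{\sqrt M}\qquad(1\le M\le N).
\]
\end{lemma}

\begin{proof}
For $1\le m\le N$ we have
\begin{equation}\label{eq:step}
U_m-U_{m-1}=E(-s_m)\,\bigl(F_m-E(a_1(m))\bigr)\,P_{m-1}.
\end{equation}
Put $t=1/(5m)$. In each of the series $F_m$ and $E(\pm a_1(m))$, the part of weight $k$ has norm at most $t^k$. So each of them has norm at most $1/(1-t)\le e^{1/(4m)}$. Multiplying these bounds shows that each outer factor in \eqref{eq:step} has norm at most $e^{H_m/4}\le(em)^{1/4}$.

In the middle factor the parts of weight $0$ and $1$ cancel, so its norm is at most $2t^2/(1-t)\le1/(10m^2)$. Thus $\|U_m-U_{m-1}\|\le m^{-3/2}$. The lemma follows from $\sum_{m>M}m^{-3/2}\le2/\sqrt M$.
\end{proof}

The lemma applies to the family $a^0_k(m)=m^{-k}$ for every $N$. Hence $U_M(a^0)$ converges to a series $\Phi$ with real coefficients, and
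\begin{equation}\label{eq:Phi}
\|\Phi-U_M(a^0)\|\le\frac2{\sqrt M}.
\end{equation}

\begin{lemma}\label{lem:reg}
We have $E(T)\,\Phi=\sum_\kk R_\kk(T)\,x_\kk$. In particular, $\Phi$ has coefficients in $\mathcal Z$.
\end{lemma}

\begin{proof}
Let $w\mapsto Q_w(T)$ be the linear map $\h^1\to\R[T]$ that sends $e_\kk$ to the coefficient of $x_\kk$ in $E(T)\Phi$. We have $P_M(a^0)=E(H_M)U_M(a^0)$ and $\|E(H_M)\|\le(eM)^{1/4}$. So \eqref{eq:Phi} gives, for each $w$,
\[
\zeta_{\le M}(w)=Q_w(H_M)+O(M^{-1/4}).
\]
Since $\zeta_{\le M}$ is a homomorphism and $H_M=O(\log M)$, the polynomials
\[
Q_{v*w}-Q_vQ_w,\qquad Q_{e_1}-T,\qquad Q_{e_\kk}-\zeta(\kk)\quad(\kk\text{ admissible})
\]
tend to $0$ along $T=H_M\to\infty$. They are therefore zero, and $Q=R$ by the uniqueness of $R$.
\end{proof}

Let $\sigma$ be the $\C$-linear map on series given by $\sigma(x_{k_1}\cdots x_{k_r})=(-1)^{k_1+\dots+k_r}x_{k_r}\cdots x_{k_1}$. It reverses products, and $\sigma(E(s))=E(-s)$. Applying Lemma \ref{lem:reg} to both factors of $\sigma(E(T)\Phi)\cdot E(T')\Phi$, we obtain
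\begin{equation}\label{eq:twosided}
\sigma(\Phi)\,E(T'-T)\,\Phi=\sum_\kk\Bigl(\sum_{j=0}^r(-1)^{k_1+\dots+k_j}R_{k_j,\dots,k_1}(T)\,R_{k_{j+1},\dots,k_r}(T')\Bigr)x_\kk.
\end{equation}
For $T'=T$ this says that $\sigma(\Phi)\,\Phi=\sum_\kk\zeta_{\mathcal S}(\kk)\,x_\kk$.

\subsubsection{Computation of the limit}

\begin{theorem}\label{thm:limit}
Coefficient by coefficient,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\sum_\kk z_n(\kk;e^{2\pi i/n})\,x_\kk=\sigma(\Phi)\,E(-\pi i)\,\Phi.
\end{equation}
\end{theorem}

By \eqref{eq:twosided}, this is the explicit formula of \cite[Theorem 2.10]{BTT}:
\[
\xi(\kk)=\sum_{j=0}^r(-1)^{k_1+\dots+k_j}R_{k_j,\dots,k_1}\Bigl(\frac{\pi i}2\Bigr)R_{k_{j+1},\dots,k_r}\Bigl(-\frac{\pi i}2\Bigr).
\]

\begin{proof}
Let $n\ge3$ and $q=e^{2\pi i/n}$. Write $n-1=N^++N^-$ with $N^+=\lfloor n/2\rfloor$, and put
\[
a^+_k(m)=f_k(m)=\frac{q^{(k-1)m}}{[m]^k},\qquad
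a^-_k(m)=(-1)^kf_k(n-m)=\frac{q^m}{[m]^k}\qquad(0<m<n).
\]
The last equality comes from $[n-m]=-q^{-m}[m]$. We abbreviate $P^\pm=P_{N^\pm}(a^\pm)$, and likewise $s^\pm$ and $U^\pm$. Since $\sigma(F_m(a^-))=F_{n-m}(a^+)$, there is an exact factorization
\begin{equation}\label{eq:factor}
\sum_\kk z_n(\kk;q)\,x_\kk=P_{n-1}(a^+)=\sigma(P^-)\,P^+=\sigma(U^-)\,E(s^+-s^-)\,U^+.
\end{equation}
Each coefficient of a product involves only finitely many coefficients of the factors. So it is enough to find the coefficientwise limits of the three factors on the right.

For the middle factor, the identity $f_1(m)+f_1(n-m)=(1-q^m)/[m]=1-q$ gives
\[
s^+-s^-=\sum_{m=1}^{n-1}f_1(m)=\frac{(n-1)(1-q)}2\longrightarrow-\pi i.
\]

For the outer factors, note that $N^\pm\le n/2$ and
\[
|[m]|=\frac{\sin(\pi m/n)}{\sin(\pi/n)}\ge\frac{2m/n}{\pi/n}\ge\frac m2\qquad(1\le m\le n/2).
\]
So Lemma \ref{lem:key} applies to $a^\pm$ with $N=N^\pm$. Fix $M\ge1$, let $n>2M$, and write
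\[
U^\pm-\Phi=\bigl(U^\pm-U_M(a^\pm)\bigr)+\bigl(U_M(a^\pm)-U_M(a^0)\bigr)+\bigl(U_M(a^0)-\Phi\bigr).
\]
The first and third terms each have norm at most $2/\sqrt M$. The second tends to $0$ coefficientwise as $n\to\infty$, because a coefficient of $U_M(a)$ is a polynomial in finitely many $a_k(m)$, and $a^\pm_k(m)\to m^{-k}$ as $q\to1$. Since $M$ is arbitrary, $U^\pm\to\Phi$ coefficientwise.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:S}}

\begin{proof}
The limit $\xi(\kk)$ exists by Theorem \ref{thm:limit}. Taking the real part of each coefficient in \eqref{eq:main} and subtracting $\sigma(\Phi)\Phi$, we find
\[
\sum_\kk\bigl(\re\xi(\kk)-\zeta_{\mathcal S}(\kk)\bigr)x_\kk=\sigma(\Phi)\,\bigl(\cos(\pi x_1)-1\bigr)\,\Phi.
\]
The coefficients on the right lie in $\zeta(2)\mathcal Z$, because those of $\Phi$ lie in $\mathcal Z$ and $\pi^2=6\zeta(2)$.

For the star version, group the equal summation variables in $z_n^\star(\kk;q)$ and use
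\[
f_k(m)f_l(m)=f_{k+l}(m)+(1-q)f_{k+l-1}(m),
\]
which is a restatement of $1=q^m+(1-q)[m]$. This expresses $z_n^\star(\kk;q)-\sum_{\kk'\preceq\kk}z_n(\kk';q)$ as a finite sum of terms $(1-q)^jz_n(\mathbf l;q)$, where $j\ge1$ and the pairs $(j,\mathbf l)$ do not depend on $n$. At $q=e^{2\pi i/n}$ each such term tends to $0$. Hence $\xi^\star(\kk)$ exists and equals $\sum_{\kk'\preceq\kk}\xi(\kk')$, and the second congruence follows from the first.
\end{proof}

\begin{example}
Modulo terms of weight at least three, $\Phi=1+\zeta(2)x_2-\frac12\zeta(2)x_1^2$. So \eqref{eq:main} gives $\xi(1)=-\pi i$, $\xi(2)=2\zeta(2)$ and $\xi(1,1)=-\zeta(2)-\pi^2/2=-2\pi^2/3$.
\end{example}

\begin{remark}
The argument of \cite{BTT} also yields a rate of convergence, which is not part of Theorem \ref{thm:S}. This too can be read off from \eqref{eq:step}. Fix $\kk$ of depth $r\ge1$, and expand the coefficient $d_m(a)$ of $x_\kk$ in \eqref{eq:step} into monomials of degree $r$ in the $a_k(j)$, $j\le m$. At $a=a^0$ their absolute values add up to $O(H_m^{r-1}/m^2)$, since the middle factor uses at least one letter and each other letter contributes at most $H_m$. The bounds $|q^j-1|\le2\pi j/n$ and $|[j]|\ge j/2$ give $a_k^\pm(j)=j^{-k}(1+O(m/n))$ for $j\le m\le n/2$. Therefore
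\[
d_m(a^0)=O\Bigl(\frac{H_m^{r-1}}{m^2}\Bigr),\qquad
d_m(a^\pm)-d_m(a^0)=O\Bigl(\frac{H_m^{r-1}}{mn}\Bigr)\quad(m\le N^\pm).
\]
Summing the first estimate over $m>N^\pm$ and the second over $m\le N^\pm$, we see that the coefficient of $x_\kk$ in $U^\pm-\Phi$ is $O((\log n)^r/n)$. As $s^+-s^-=-\pi i+O(1/n)$, the factorization \eqref{eq:factor} gives
\[
z_n(\kk;e^{2\pi i/n})=\xi(\kk)+O\bigl((\log n)^r/n\bigr).
\]
\end{remark}

\subsection{Duality}\label{sec:duality}

\subsubsection{Notation}

Encode a non-empty index $\kk$ by the word
\[
W_\kk=A^{k_1-1}BA^{k_2-1}B\cdots BA^{k_r-1}
\]
of length $\wt(\kk)-1$ in two letters. Exchanging $A$ and $B$ gives the word of the \emph{Hoffman dual} $\kk^\vee$. Reading $W_\kk$ backwards gives the word of the \emph{reverse} $\overline\kk=(k_r,\dots,k_1)$.

\subsubsection{Proof of Theorem \ref{thm:D}}

We move the letters of $W_\kk$ one at a time across a symmetric kernel. This is the method of \cite{SY1}, which is applied in \cite{SY2} to a generalization of Bradley's $q$-binomial duality \cite{Bradley}. The use of $q$-binomial identities to obtain dualities at roots of unity appears in \cite[\S3]{HHT}.

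\begin{proof}
For $n=1$ both sides vanish, so let $n\ge2$ and $q=\zeta_n$. Put $g(m)=1/(1-q^m)$, and let $A$ and $B$ act on functions $u\colon\{1,\dots,n-1\}\to\C$ by
\[
(Au)(m)=q^mg(m)u(m),\qquad(Bu)(m)=g(m)\sum_{j=1}^mu(j).
\]
Then $z_n^\star(\kk;q)=(1-q)^{\wt(\kk)}\sum_{m=1}^{n-1}(W_\kk g)(m)$.

Set $c_j=\prod_{h=1}^j(1-q^{-h})$ and $C(m,l)=c_{m+l-1}/(c_{m-1}c_{l-1})$ for $1\le m,l\le n$. For $0<m,l<n$ we have $C(m,1)=1-q^{-m}$, $C(m,n)=0$ and
\[
C(m,l+1)-C(m,l)=\Bigl(\frac{1-q^{-m-l}}{1-q^{-l}}-1\Bigr)C(m,l)=\frac{g(l)}{q^mg(m)}\,C(m,l).
\]
Summing over $l$, we get
\begin{equation}\label{eq:transport}
\sum_{l=j}^{n-1}g(l)\,C(m,l)=-q^mg(m)\,C(m,j)\qquad(0<j<n).
\end{equation}
Consider the symmetric bilinear form $\langle u,v\rangle=\sum_{0<m,l<n}C(m,l)u(m)v(l)$. For $j=1$ the right side of \eqref{eq:transport} is $1$, so $\langle u,g\rangle=\sum_mu(m)$. For general $j$, \eqref{eq:transport} says that $\langle Au,v\rangle=-\langle u,Bv\rangle$. By symmetry, also $\langle Bu,v\rangle=-\langle u,Av\rangle$. Moving all the letters of $W_\kk$ to the other side therefore gives
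\[
\langle W_\kk g,g\rangle=(-1)^{\wt(\kk)-1}\langle g,W_{\overline{\kk^\vee}}\,g\rangle.
\]
Multiplying by $(1-q)^{\wt(\kk)}$ proves the theorem.
\end{proof}

\end{document}
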